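\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Kb}{\overline K}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Surjective Galois representations on all torsion]{Families of abelian varieties with surjective Galois representations on all torsion}
\author{Claude}
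\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian scheme over an open subset of $\PP^r_K$, of any dimension and with any monodromy. If the number field $K$ is neither totally real nor imaginary quadratic, then for almost all rational points the adelic Galois image of the fibre is the whole monodromy group. Over each of the remaining number fields there is a family for which this fails at every rational point, and we determine the largest possible generic defect. Over every number field, the fibres of height at most $x$ with an exceptional prime have proportion $O(1/\log x)$. In this generality the bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Duke \cite{Duke} proved that almost all elliptic curves over $\Q$ have surjective Galois representation on the $\ell$-torsion for every prime $\ell$. Wallace \cite{Wal} extended this to a family of principally polarized abelian surfaces whose base is birational to the moduli space. His bound for the proportion of exceptions of height at most $x$ is $x^{-1/2}(\log x)^{O(1)}$.

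To describe later work we fix some notation. Let $K$ be a number field of degree $d$, let $U\subset\PP^r_K$ be open and non-empty with $r\ge1$, and let $A\to U$ be an abelian scheme of relative dimension $g\geq1$. Its torsion gives a representation $\rho:\pi_1(U)\to\GL_{2g}(\widehat\Z)$. Put
\[
 G=\rho(\pi_1(U)),\qquad G^\geo=\rho(\pi_1(U_{\Kb})),\qquad B_K(x)=\{t\in U(K):H(t)\le x\},
\]
where $H$ is the absolute height. A point $t\in U(K)$ gives a section of $\pi_1(U)\to\Gal_K=\Gal(\Kb/K)$, and hence the representation $\rho_t$ on the torsion of $A_t$. Its image $G_t$ is defined up to conjugacy, and $G_tG^\geo=G$. A subscript $\ell$ denotes projection to $\GL_{2g}(\Z_\ell)$. We call $\ell$ \emph{exceptional} for $t$ if $G_{t,\ell}\ne G_\ell$. The \emph{proportion} of a set $E$ is $|E\cap B_K(x)|/|B_K(x)|$.

The group $G_t$ was determined for almost all elliptic curves by Jones \cite{Jon} and Zywina \cite{Zyw1}. Landesman, Swaminathan, Tao and Xu \cite{LSTX} treated all families in which $G$ is open in $\mathrm{GSp}_{2g}(\widehat\Z)$. For these, $G_t=G$ for almost all $t$ unless $K=\Q$, where the Kronecker--Weber theorem can give an obstruction. For arbitrary families, Zywina \cite{Zyw3} proved that $[G:G_t]\le C$ for some constant $C$ and almost all $t$. He left the best constant open, and noted that there may be further constraints on $G_t$.

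We find these constraints. Call a finite $\Gal_K$-module $M$ \emph{admissible} if
\begin{itemize}
\item for $K=\Q$: the operators $(\sigma-1)(1+c)$ and $(1+c)(\sigma-1)$ kill $M$, for every $\sigma\in\Gal_\Q$ and every complex conjugation $c$;
\item for $K\neq\Q$ totally real: every complex conjugation acts on $M$ as $-1$;
\item for $K$ imaginary quadratic: $\Gal_K$ acts trivially on $M$;
\item for all other $K$: $M=0$.
\end{itemize}
The abelianization $\Pi$ of $G^\geo$ is finite (see Section \ref{s:app}), and $\Gal_K$ acts on it through $G/G^\geo$. Let $\Pi_K$ be its largest admissible quotient, and let $G^*$ be the kernel of $G^\geo\to\Pi_K$.

\begin{thm}\label{main}
Let $A\to U$ be any abelian scheme as above.
\begin{enumerate}
\item[(a)] There is $\delta>0$ such that $G_t\supset G^*$ for all $t$ outside a set of proportion $O((\log x)^{-\delta})$. In particular, if $K$ is neither totally real nor imaginary quadratic, then $G_t=G$ for almost all $t$.
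\item[(b)] There is a potentially CM abelian variety $A_0$ over $K$ such that the family $A\times A_0$, which has the same $G^\geo$ and $G^*$, satisfies $G_t\cap G^\geo\subset G^*$ for every $t\in U(K)$. For this family $[G:G_t]=|\Pi_K|$ for almost all $t$.
\end{enumerate}
\end{thm}

\begin{cor}\label{iff}
The following conditions on a number field $K$ are equivalent.
\begin{enumerate}
\item[(i)] For every $A\to U$ over $K$, almost all $t\in U(K)$ satisfy $G_t=G$.
\item[(ii)] For every $A\to U$ over $K$, some $t\in U(K)$ satisfies $G_t=G$.
\item[(iii)] $K$ is neither totally real nor imaginary quadratic.
\end{enumerate}
\end{cor}

If the primes are considered one at a time, as Duke and Wallace consider them, then no field has to be excluded. However, a power saving is no longer possible in general.

\begin{thm}\label{primes}
For every $K$ and every $A\to U$, the points $t$ having an exceptional prime have proportion $O(1/\log x)$. This order is attained by a non-isotrivial family of principally polarized abelian surfaces over $\Q$. If the Zariski closure of the geometric monodromy is connected and simply connected, then the proportion is $O(x^{-d/2+\epsilon})$ for every $\epsilon>0$.
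\end{thm}

The last assertion covers Wallace's families, with $x^\epsilon$ in place of a power of $\log x$. We also show that the constant in \cite[Theorem 1.2]{Zyw3}, which concerns an arbitrary base, can always be taken to be $1$.

\begin{cor}\label{base}
Let $A$ be an abelian scheme over a smooth geometrically irreducible variety $X$ of positive dimension, over any number field. There is a Zariski dense set of closed points $y$ of bounded degree such that the adelic Galois image of $A_y$ is the whole image of $\pi_1(X)$.
\end{cor}

Over a totally real or imaginary quadratic field, a particular family can have generic index smaller than $|\Pi_K|$, as \cite{LSTX} shows. We do not compute that index family by family, and we do not claim that the error term in Theorem \ref{main}(a) is optimal.

Section \ref{s:sieve} produces, for most $t$, primes with prescribed inertia. Section \ref{s:gen} contains the main new step, Proposition \ref{recip}. It says that, at a positive density of primes, an extension of bounded degree inside the torsion field of \emph{any} abelian variety ramifies with the symmetry that complex multiplication would impose. The Mumford--Tate conjecture is not needed. In Section \ref{s:app} we combine this with a quantitative form of Zywina's theorem.

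\section{Sieve theory}\label{s:sieve}

Shrinking $U$ changes neither $G$ nor $G^\geo$, and removes a set of proportion $O(x^{-d})$. For counting purposes we may therefore take $U$ to be the complement of $f_1\cdots f_k=0$, where the $f_i$ are non-proportional $K$-irreducible forms over $\OO_K$. Let $D_i$ be the divisor $f_i=0$.

We recall three facts from \cite[Chapters 2, 9 and 13]{Ser1}. First, $|B_K(x)|\asymp x^{d(r+1)}$. Second, each $t\in B_K(x)$ has a representative in the lattice $\OO_K^{r+1}$ of norm $O(x)$; we fix one for each $t$. Third, a thin set has proportion $O(x^{-d/2}\log x)$.

\subsection{Two upper bounds}

\begin{lma}\label{sieve}
Fix $0<\kappa<1/4$.
\begin{enumerate}
\item[(i)] Fix $\eta>0$ and a set of primes of $K$ of positive natural density. For each $\p$ in this set with $N\p\le x^\kappa$, choose a subset of $\PP^r(\F_\p)$ of density at least $\eta$. The points whose reductions avoid these subsets have proportion $O(x^{-d/2+2\kappa})$, uniformly in the subsets.
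\item[(ii)] For each rational prime $p\le x^\kappa$, choose a subset of $(\OO_K/p^2)^{r+1}$ of density $\omega_p=O(1/p)$. The points whose representatives avoid these subsets have proportion $O(\exp(-\sum_p\omega_p))$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) The large sieve \cite[Chapter 12]{Ser1} bounds the proportion by $O(1/L)$. Here $L$ is the sum of $\prod_{\p\mid\mathfrak a}\omega_\p/(1-\omega_\p)$ over square-free ideals $\mathfrak a$ of norm at most $x^{d/2}$, and $\omega_\p$ is the density of the vectors removed modulo $\p$. At each of our primes $\omega_\p\geq\eta/2$. Products of $h=\lfloor d/(2\kappa)\rfloor$ of them give $L\gg(x^\kappa/\log x)^h\gg x^{d/2-2\kappa}$.

(ii) The lattice points in a ball of radius $\asymp x$ are equidistributed modulo $m^2$ with relative error $O(m^2/x)$. These errors sum to $O(x^{-1/4})$ over $m\le x^{1/4}$, so the fundamental lemma of the sieve \cite[Chapter 6]{IK} applies.
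\end{proof}

\subsection{Prescribing Frobenius and inertia}\label{ss:cover}

Let $\theta:\pi_1(U)\to\Delta$ be a continuous surjection onto a finite group. Put $F=\theta(\pi_1(U_{\Kb}))$, and let $K_\theta/K$ be the constant field extension, with group $\Delta/F$. Write $\theta_t:\Gal_K\to\Delta$ for the specialization at $t$. Let $I_i\subset F$ be an inertia group along $D_i$. By purity and the simple connectedness of $\PP^r_{\Kb}$,
\begin{equation}\label{generate}
 \text{the $\Delta$-conjugates of $I_1,\dots,I_k$ generate $F$.}
\end{equation}
After inverting finitely many primes, including those dividing $|\Delta|$, the cover extends to a finite \'etale cover of the complement $\mathcal U$ of $f_1\cdots f_k=0$. We ignore those primes from now on. If $t$ reduces into $\mathcal U$ at $\p$, then $\theta_t$ is unramified at $\p$.

Lang's Chebotarev theorem \cite{Lang} has the following consequence. Let $\gamma\in\Delta$, and let $\p$ be a large prime whose Frobenius class in $\Delta/F$ contains the image of $\gamma$. Then the points of $\mathcal U(\F_\p)$ with Frobenius conjugate to $\gamma$ have density at least $1/(2|F|)$ in $\PP^r(\F_\p)$.

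Say that $t$, with representative $a$, is \emph{transversal to $D_i$ at $\p$} if $\operatorname{ord}_\p f_i(a)=1$, and $a$ is non-zero modulo $\p$ and defines a smooth point of $f_1\cdots f_k=0$ there. This is a condition modulo $\p^2$. By the Lang--Weil estimate its density is
\begin{equation}\label{density}
 \nu_i(\p)/N\p+O(N\p^{-3/2}),
\end{equation}
where $\nu_i(\p)$ is the number of geometric components of $D_i$ fixed by Frobenius. The next lemma is standard; for $r=1$ see \cite{Beck}.

\begin{lma}\label{inertia}
If $t$ is transversal to $D_i$ at $\p$, then $\theta_t$ maps each inertia group at $\p$ onto a conjugate of $I_i$.
\end{lma}

\begin{proof}
Pass to the strict henselization of projective space at the reduction of $t$, and let $z$ be a local equation for $D_i$. By Abhyankar's lemma the cover is induced from a Kummer cover $z^{1/e}$, whose group is a conjugate of $I_i$. The pullback of $z$ along $t$ is a uniformizer, so the Kummer cover stays totally ramified.
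\end{proof}

\subsection{An application}

\begin{prop}\label{oneprime}
Suppose $F\ne1$, and fix a finite set $\Sigma$ of rational primes. The points $t$ such that $\theta_t$ is unramified outside $\Sigma\cup\{\ell\}$, for some prime $\ell$ depending on $t$, have proportion $O(1/\log x)$.
\end{prop}

\begin{proof}
Let $\kappa>0$ be small, and first suppose $\ell>x^\kappa$. By \eqref{generate} some $I_i$ is non-trivial. By Lemma \ref{inertia}, $t$ is not transversal to $D_i$ above any $p\le x^\kappa$, apart from a fixed finite set of $p$. The prime ideal theorem in the field of definition of a component of $D_i$ gives $\sum_{N\p\le y}\nu_i(\p)/N\p=\log\log y+O(1)$. So \eqref{density} and Lemma \ref{sieve}(ii) give the bound $O(1/\log x)$.

Now suppose $\ell\le x^\kappa$. The field $L$ cut out by $\theta_t$ has bounded degree and discriminant $\ll x^{O(\kappa)}$, so there are $\ll x^{O(\kappa)}$ possibilities for it. Fix one, and let $\p$ be a large prime which splits completely in $K_\theta$. The points of $\mathcal U(\F_\p)$ with trivial Frobenius have density at least $1/(2|F|)$, and so do those with non-trivial Frobenius. The reduction of $t$ avoids one of these two sets, according to whether $\p$ splits completely in $L$. By Lemma \ref{sieve}(i), applied with exponent $1/8$, the points giving $L$ have proportion $O(x^{-1/4})$, uniformly in $L$. For small $\kappa$ the sum over $L$ is $O(x^{-1/5})$.
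\end{proof}

\section{General machinery}\label{s:gen}

Let $A_0$ be an abelian variety over a number field $L$, with stable Faltings height $h(A_0)$. Let $W$ be its adelic Galois image. By Serre \cite{Ser2}, $W$ is open in $\prod_\ell W_\ell$. Let $\mathcal W_\ell$ be the Zariski closure of $W_\ell$ over $\Z_\ell$, and let $\mathcal W_\ell^\circ$ be the closure of the identity component of its generic fibre. The rank of that component does not depend on $\ell$. Call a prime of good reduction \emph{generic} if its Frobenius eigenvalues generate a free abelian group of this rank. Generic primes exist \cite[\S2]{Zyw2}. The following theorem makes work of Serre and Wintenberger effective.

\begin{thm}[Zywina {\cite[Theorem 1.2]{Zyw2}}]\label{effective}
There are constants $c_0,\gamma_0,w$, depending only on $\dim A_0$, with the following property. Let $\mathfrak q$ be a generic prime and let $\ell\ge c_0\max\{[L:\Q],h(A_0),N\mathfrak q\}^{\gamma_0}$. Then $\mathcal W_\ell^\circ$ is a reductive group scheme, and $[\mathcal W_\ell(\Z_\ell):W_\ell]$ is bounded in terms of $\dim A_0$ and $[L:\Q]$. If also $\mathcal W_\ell=\mathcal W_\ell^\circ$ and $\ell$ is unramified in $L$, then this index is at most $w$.
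\end{thm}

\subsection{A reciprocity law for torsion fields}

Let $L/\Q$ be Galois and totally imaginary. Call a function $\phi$ from $\Gal(L/\Q)$ to an abelian group \emph{balanced} if
\[
 \phi(\sigma)+\phi(c\sigma)
\]
takes the same value for all $\sigma$ and all complex conjugations $c$ in $\Gal(L/\Q)$. For integer-valued functions this is the familiar condition on the infinity type of an algebraic Hecke character. Since the complex conjugations form a conjugacy class, left translates of balanced functions are balanced.

Suppose $\chi$ is a homomorphism from $\Gal_L$ to a group of order dividing $n$. Let $\ell\equiv1\pmod n$ split completely in $L$, and let $\fQ\mid\ell$. On an inertia group at $\fQ$, the map $\chi$ is the mod $\ell$ cyclotomic character followed by a homomorphism $\chi_\fQ$ defined on $\F_\ell^\times$. If the image of inertia is central in the image of $\chi$, then $\chi_\fQ$ depends only on $\fQ$.

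\begin{prop}\label{recip}
Let $A_0$ be an abelian variety over $K$, and let $n\ge1$. There are a totally imaginary Galois extension $L/\Q$, containing $K$ and any prescribed number field, and a set $\mathcal P$ of rational primes of positive density, with the following properties. Each $\ell\in\mathcal P$ splits completely in $L$ and is $1$ modulo $n$. Moreover, let $\chi$ be any continuous homomorphism from $\Gal(L(A_{0,\tors})/L)$ onto a group of order dividing $n$. Then for every $\ell\in\mathcal P$:
\begin{enumerate}
\item[(i)] the inertia groups above $\ell$ have central image;
\item[(ii)] for every prime $\fP\mid\ell$ of $L$ and every generator $u$ of $\F_\ell^\times$, the function $\phi(\sigma)=\chi_{\sigma^{-1}\fP}(u)$ is balanced.
\end{enumerate}
\end{prop}

The use of Kummer theory in the proof is in the spirit of Khare's work on abelian compatible systems \cite{Kha}.

\begin{proof}
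Take $w$ in Theorem \ref{effective} to be an integer, and put $m=(wn)!$. Choose $L$ to contain also $\mu_{2m}$ and $K(A_0[15])$, and regard $A_0$ as a variety over $L$. It is semistable by Raynaud's criterion. At a good prime $v\nmid3$ the Frobenius eigenvalues are $1$ modulo $3$, so the group $\Phi_v$ which they generate is torsion-free. Frobenius is semisimple, so it generates a dense subgroup of a torus with character group $\Phi_v$. It follows from the Chebotarev theorem that $\mathcal W_\ell=\mathcal W_\ell^\circ$. Below, ``large'' never depends on $\chi$.

\emph{Step 1: the $\ell$-part of $\chi$.} For large $\ell$ the group $W=\Gal(L(A_{0,\tors})/L)$ is the direct product of $W_\ell$ and its projection away from $\ell$. Let $\psi$ be the composite
\[
 \Gal_L\longrightarrow W_\ell\subset W\xrightarrow{\ \chi\ }\chi(W).
\]
For large $\ell$ there is good reduction above $\ell$, so $\psi$ and $\chi$ agree on the inertia groups above $\ell$. At all other primes $\psi$ is unramified, because inertia acts unipotently on the $\ell$-adic Tate module and $\ell\nmid n$.

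By Theorem \ref{effective}, the kernel of $\chi|_{W_\ell}$ has index at most $wn$ in $\mathcal W_\ell(\Z_\ell)$. It therefore contains an open normal subgroup $R$ of $\mathcal W_\ell(\Z_\ell)$ of index dividing $m$. Now $\mathcal W_\ell(\F_\ell)$ is generated by its unipotent elements and the points of a torus. So every finite quotient of $\mathcal W_\ell(\Z_\ell)$ of order prime to $\ell$ is abelian. Hence $\chi(W_\ell)$ is abelian. It is then central, since $W_\ell$ is a direct factor of $W$. This proves (i).

\emph{Step 2: a criterion for splitting.} Fix a good prime $v\nmid3$. We claim that if $\ell$ is large, and the Frobenius eigenvalues at $v$ are all $m$th powers in $\Q_\ell$, then $\psi(\Fr_v)=1$.

Since $\Phi_v$ is free, the inclusion $\Phi_v\to\Z_\ell^\times$ is the $m$th power of a homomorphism. Thus $\Fr_v=y^m$ for a $\Q_\ell$-point $y$ of the torus generated by $\Fr_v$, and $y$ acts on each eigenspace by a unit. For large $\ell$, distinct eigenvalues stay distinct modulo $\ell$, so the Tate module is the direct sum of its intersections with the eigenspaces. Hence $y\in\mathcal W_\ell(\Z_\ell)$, and $y^m\in R$. This proves the claim.

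\emph{Step 3: the choice of $\mathcal P$.} Let $j$ run over the quadruples $(\sigma,c,\sigma',c')$ in $\Gal(L/\Q)$ with $c,c'$ complex conjugations. Define
\[
 \xi_j=1_\sigma+1_{c\sigma}-1_{\sigma'}-1_{c'\sigma'}:\Gal(L/\Q)\to\Z,
\]
where $1_\sigma$ is the indicator function of $\sigma$. For each $j$ choose a principal prime $v_j=(\alpha_j)$ of good reduction, so that the $v_j$ lie over distinct rational primes $q_j\neq3$ which split completely in $L$. Then $q_j=\prod_\tau\tau\alpha_j$.

For $s\in\Gal_L$ and $\beta\in L^\times$ put $\langle s,\beta\rangle=s(\beta^{1/2m})/\beta^{1/2m}$, and fix a generator $\zeta$ of $\mu_{2m}$. The elements $\tau\alpha_j$ generate distinct prime ideals. By Kummer theory there is therefore $s_{j,\sigma}\in\Gal_L$ which pairs to $\zeta$ with $\sigma\alpha_j$, and to $1$ with all the other $\tau\alpha_{j'}$.

Lift each $c$ to a complex conjugation of $\overline\Q$. For $s\in\Gal_L$, the commutator $[s,c]=scs^{-1}c^{-1}$ lies in $\Gal_L$ and has two properties. First, since $c$ inverts roots of unity,
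\[
 \langle[s,c],\beta\rangle=\langle s,\beta\cdot c\beta\rangle.
\]
Second, it fixes every algebraic number whose conjugates all have absolute value $1$. Indeed $c$ acts on such numbers by inversion, which commutes with $s$. Put
\[
 s_0=\prod_{j=(\sigma,c,\sigma',c')}[s_{j,\sigma},c]\,[s_{j,\sigma'},c']^{-1},
\]
in any order. By the first property,
\begin{equation}\label{kummer}
 \langle s_0,\tau\alpha_j\rangle=\zeta^{\xi_j(\tau)}\qquad\text{for all $\tau$ and $j$.}
\end{equation}
As $\sum_\tau\xi_j(\tau)=0$, the element $s_0$ fixes $q_j^{1/2m}$. If $\pi$ is a Frobenius eigenvalue at $v_j$, then all conjugates of $(\pi/\sqrt{q_j})^{1/m}$ have absolute value $1$, by Weil's theorem. So $s_0$ fixes this number as well, and hence fixes every $m$th root of $\pi$.

Let $\Omega/\Q$ be a finite Galois extension containing $L$ and all these radicals. Let $\mathcal P$ consist of the large primes $\ell$ lying below a prime $\lambda$ of $\Omega$ with Frobenius $s_0|_\Omega$. This set has positive density, and its members split completely in $L\supset\mu_{2m}$.

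\emph{Step 4: reciprocity.} Let $\ell$ and $\lambda$ be as just described. Changing $\fP$ translates $\phi$ on the left, and changing $u$ multiplies it by an integer. So we may take $\fP$ below $\lambda$, and $u$ with $u^{(\ell-1)/2m}\equiv\zeta\pmod\fP$. By \eqref{kummer}, the residue of $\alpha_j$ modulo $\tau^{-1}\fP$, which is that of $\tau\alpha_j$ modulo $\fP$, equals $u^{\xi_j(\tau)}$ times a $2m$th power.

The $m$th roots of the eigenvalues at $v_j$ are fixed by the Frobenius of $\lambda$, so they lie in $\Q_\ell$. By Step 2, $\psi(\Fr_{v_j})$ is trivial. Now $\psi$ is abelian and unramified outside $\ell$, and $L$ has no real place. Artin reciprocity for $\alpha_j$ therefore reads, in additive notation,
\[
 0=\sum_{\fQ\mid\ell}\chi_\fQ(\alpha_j\bmod\fQ)=\sum_\tau\xi_j(\tau)\phi(\tau).
\]
This holds for every $j$, which is assertion (ii).
\end{proof}

The four cases in the definition of admissibility come from the next lemma.

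\begin{lma}\label{admissible}
Let $L\supset K$ be totally imaginary and Galois over $\Q$, put $\mathcal H=\Gal(L/K)$, and let $M$ be a finite $\mathcal H$-module. For $b\in M$ define $\phi_b:\Gal(L/\Q)\to M$ by $\phi_b(\sigma)=\sigma^{-1}b$ on $\mathcal H$, and $\phi_b=0$ elsewhere. If $M$ is generated as a module by elements $b$ with $\phi_b$ balanced, then $M$ is admissible.
\end{lma}

\begin{proof}
The map $b\mapsto\phi_b$ is additive, and $\phi_{\tau b}$ is a left translate of $\phi_b$ for $\tau\in\mathcal H$. So every $\phi_b$ is balanced. Let $e(b)$ be the common value of $\phi_b(\sigma)+\phi_b(c\sigma)$.

If $K$ is not totally real, choose $c\notin\mathcal H$. Then $e(b)=\sigma^{-1}b$ for all $\sigma\in\mathcal H$, so $\mathcal H$ acts trivially. If moreover $d\ge3$, there is $\sigma\notin\mathcal H\cup c\mathcal H$, and then $b=e(b)=0$.

If $K$ is totally real, every $c$ lies in $\mathcal H$, and $e(b)=\sigma^{-1}(1+c)b$ for $\sigma\in\mathcal H$. If $K\ne\Q$, taking $\sigma\notin\mathcal H$ gives $e(b)=0$, so $c$ acts as $-1$. If $K=\Q$, the operator $\sigma(1+c)$ depends on neither $\sigma$ nor $c$. Thus $\sigma(1+c)=1+c$, and $(1+c)\sigma=\sigma(1+\sigma^{-1}c\sigma)=1+c$.
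\end{proof}

\subsection{The general theorem}

Torsion fields of abelian varieties over $K$ are Hilbertian \cite{BFW}. We need to know how much of Hilbert's theorem over such a field survives when the parameter is confined to $K$. Keep the notation of Section \ref{ss:cover}, and let $F^*$ be the kernel of the map from $F$ to the largest admissible quotient of its abelianization.

\begin{thm}\label{general}
Let $A_0$ be an abelian variety over $K$. There is $\delta>0$ such that
\[
 \theta_t\bigl(\Gal(\Kb/K(A_{0,\tors}))\bigr)\supset F^*
\]
for all $t$ outside a set of proportion $O((\log x)^{-\delta})$.
\end{thm}

\begin{proof}
Apply Proposition \ref{recip} with $n=|F|$, requiring $L$ to contain $K_\theta$ and the fields of definition of the geometric components of the $D_i$. By Hilbert's theorem, outside a thin set we have $\theta_t(\Gal_K)=\Delta$ and $\theta_t(\Gal_L)=F$.

Fix $i$. For large $\ell\in\mathcal P$, consider the condition that $t$ is transversal to $D_i$ at one prime of $K$ above $\ell$, and that $f_1\cdots f_k$ is a unit at its representative at all the others. By \eqref{density} this condition has density $\asymp1/\ell$. By Lemma \ref{sieve}(ii), after discarding a set of proportion $O((\log x)^{-\delta})$, we may assume that for each $i$ it holds for some $\ell_i\in\mathcal P$. Let $\p_i\mid\ell_i$ be the transversal prime.

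The subgroup $F_t=\theta_t(\Gal(\Kb/L(A_{0,\tors})))$ of $F$ is normal in $\Delta$. Put $M=F/F_t$. Then $\theta_t$ induces a surjection $\chi:\Gal(L(A_{0,\tors})/L)\to M$. By Lemma \ref{inertia} and \eqref{generate}, the images of the inertia groups above the $\p_i$ generate $M$. These images are central, so $M$ is abelian. It is thus a quotient module of the abelianization of $F$, on which $\Gal_K$ acts through $\mathcal H=\Gal(L/K)$.

Choose a prime $\fP_i\mid\p_i$ of $L$ and a generator $u_i$ of $\F_{\ell_i}^\times$, and put $b_i=\chi_{\fP_i}(u_i)$. Conjugating inertia groups gives $\chi_{\sigma^{-1}\fP_i}(u_i)=\sigma^{-1}b_i$ for $\sigma\in\mathcal H$. In particular the $b_i$ generate the module $M$. For $\sigma\notin\mathcal H$ the prime $\sigma^{-1}\fP_i$ does not lie over $\p_i$, because $\ell_i$ splits completely, so $\chi$ is unramified there. The balanced function of Proposition \ref{recip}(ii) is therefore $\phi_{b_i}$. By Lemma \ref{admissible}, $M$ is admissible, so $F_t\supset F^*$.
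\end{proof}

\subsection{A converse}

Every admissible module really is an obstruction. This is a consequence of the classical theory of complex multiplication; compare Wei's description of the class fields which that theory produces \cite{Wei}.

\begin{prop}\label{cm}
Let $M$ be an admissible $\Gal_K$-module and let $K'/K$ be a finite extension. There is a potentially CM abelian variety $A_0$ over $K$ such that $K'\subset K(A_{0,\tors})$, and every continuous cocycle $z:\Gal_K\to M$ vanishes on $\Gal(\Kb/K(A_{0,\tors}))$.
\end{prop}

\begin{proof}
It suffices to find a non-zero CM abelian variety $A_1$ over a number field $L'\supset K$ such that all cocycles vanish on $\Gal(\Kb/L'(A_{1,\tors}))$. We can then enlarge $L'$ to contain $K'$ and take $A_0=\Res_{L'/K}A_1$. We may assume $M\neq0$.

If $K$ is imaginary quadratic, put $E=K$. If $K$ is totally real, let $E$ be generated by $\sqrt{-1}$ and the field cut out by the action on $M$. All complex conjugations have the same image in $\Gal(E/K)$, so $E$ is a CM field. In both cases $z|_{\Gal_E}$ is a $\Gal_K$-equivariant homomorphism.

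For each CM type $\Phi$ of $E$, take an abelian variety whose CM type is the reflex of $(E,\Phi)$. Let $A_1$ be their product, defined with its endomorphisms over a number field $L\supset E$. By the Shimura--Taniyama theorem \cite[Theorem 11]{ST}, there is an open subgroup $J\subset\widehat\OO_L^\times$ such that, for $a\in J$, the Artin symbol $\art_L(a)$ acts on the torsion of the $\Phi$-factor as
\[
 N_\Phi(N_{L/E}a)^{-1},\qquad\text{where }N_\Phi(b)=\prod_{\varphi\in\Phi}\varphi(b).
\]
Let $L'/L$ be the finite abelian extension fixed by $\art_L(J)$, and let $s\in\Gal(\Kb/L'(A_{1,\tors}))$. Then $s$ acts on $E^{\rm ab}$ as $\art_E(b)$, for some $b\in\widehat\OO_E^\times$ with $N_\Phi(b)=1$ for all $\Phi$.

If $K$ is imaginary quadratic, this says $b=1$, so $z(s)=0$. Let $K$ be totally real, and let $E^+$ be the maximal real subfield of $E$. Comparing two CM types which differ in one embedding gives $b=\bar b$. So $b$ is an id\`ele of $E^+$, and $N_{E^+/\Q}b=N_\Phi(b)=1$. Let $s'\in\Gal_{E^+}$ represent $\art_{E^+}(b)$. It acts trivially on $\Q^{\rm ab}$, and in particular on $E=E^+(\sqrt{-1})$. By class field theory $\art_E(b)$ is the transfer of $s'$, which is $s'\cdot cs'c^{-1}$. Hence
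\[
 z(s)=(1+c)z(s').
\]
If $K\ne\Q$ this is zero. If $K=\Q$, the identity $(1+c)\sigma=1+c$ makes $(1+c)z$ a homomorphism from $\Gal_\Q$ to an abelian group, so it vanishes at $s'$.
\end{proof}

\section{Application to abelian varieties}\label{s:app}

Write $G(\ell)$, $G_t(\ell)$, and so on, for images modulo $\ell$. The group $G^\geo$ is the closure of the finitely generated topological monodromy group $\Gamma\subset\GL_{2g}(\Z)$. The identity component $S$ of the Zariski closure of $\Gamma$ is semisimple \cite[\S4.2]{Del}. Let $\widetilde S$ be its simply connected cover. By strong approximation \cite[\S5]{Nori}, $G^\geo$ has an open subgroup $\prod_\ell P_\ell$, where $P_\ell$ is compact and open in $S(\Q_\ell)$, and is the image of $\widetilde S(\Z_\ell)$ for large $\ell$.

For large $\ell$ the group $P(\ell)$ is perfect and generated by elements of order $\ell$, and its simple quotients are of Lie type in characteristic $\ell$. Moreover no proper closed subgroup of $P_\ell$ maps onto $P(\ell)$ \cite{Vas}. It follows that $P_\ell$ is topologically perfect and is generated by its pro-$\ell$ subgroups. Its index in $G^\geo_\ell$ is less than $\ell$, so it contains all pro-$\ell$ subgroups of $G_\ell^\geo$, and is therefore normal in $G_\ell$. For every $\ell$ the commutator subgroup of $P_\ell$ is open in $P_\ell$. Hence $\Pi$ is finite.

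\subsection{A quantitative bound for the index}

We need Zywina's theorem with an error term. The argument follows the plan of \cite{Zyw3}.

\begin{lma}\label{group}
For every sufficiently large $\ell_0$ there is an open subgroup $N$ of $G^\geo$ with the following property. If $Y\subset G$ is a closed subgroup with $Y_\ell=G_\ell$ for $\ell\le\ell_0$ and $Y(\ell)\supset P(\ell)$ for $\ell>\ell_0$, then $Y\supset N$.
\end{lma}

\begin{proof}
Let $\ell>\ell_0$, put $J=Y_\ell\cap P_\ell$, and let $R$ be the kernel of $G_\ell\to G(\ell)$. Since $Y_\ell\subset Y_\ell P_\ell\subset Y_\ell R$ and $R$ is pro-$\ell$, the supernatural index $[P_\ell:J]$ is a power of $\ell$. Also $J(\ell)$ is normal in $Y(\ell)$, and hence in $P(\ell)$. As $P(\ell)$ is perfect, $J(\ell)=P(\ell)$. Thus $J=P_\ell$.

Now place $P_\ell$ in the $\ell$th factor of $\GL_{2g}(\widehat\Z)$. By Goursat's lemma, $P_\ell/(Y\cap P_\ell)$ is a subquotient of $\prod_{p\ne\ell}\GL_{2g}(\Z_p)$. If it were non-trivial, a simple group of Lie type in characteristic $\ell$ would be a subquotient of some $\GL_{2g}(\F_p)$ with $p\ne\ell$. This is impossible once $\ell$ is large in terms of $g$ \cite[Th\'eor\`emes 4 and 5]{Ser2}. So $Y\supset P_\ell$.

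For $\ell\le\ell_0$, fix an open pro-$\ell$ subgroup $J_\ell$ of $P_\ell$. Some pro-$\ell$ subgroup of $Y$ maps onto $J_\ell$, and its image in $\GL_{2g}(\Z_p)$ is finite for each $p\ne\ell$. By Jordan's theorem there is $e$, depending only on $g$, such that $e$th powers commute in all these finite groups. So $Y$ contains, in the $\ell$th factor, the closed group $N_\ell$ generated by the commutators $[a^e,b^e]$ with $a,b\in J_\ell$. This group is open in $P_\ell$, because $S$ is semisimple. Take $N=\prod_{\ell\le\ell_0}N_\ell\times\prod_{\ell>\ell_0}P_\ell$.
\end{proof}

\begin{prop}\label{bounded}
There is an open subgroup $N$ of $G^\geo$, normal in $G$, such that $G_t\supset N$ outside a set whose proportion is $O(x^{-d/2+\epsilon})$ for every $\epsilon>0$.
\end{prop}

\begin{proof}
Take $\ell_0$ large and $N$ as in Lemma \ref{group}. Since $G^\geo$ is topologically finitely generated, we may shrink $N$ to be normal in $G$. Outside a thin set, $G_{t,\ell}=G_\ell$ for all $\ell\le\ell_0$ \cite[\S10.6]{Ser1}. For such $t$ the group $G_{t,\ell}$ is open in $G_\ell$ for every $\ell$, because this property does not depend on $\ell$ \cite{Hui,Cad}. It remains to show that $G_t(\ell)\supset P(\ell)$ for all $\ell>\ell_0$, for most of these $t$.

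We first find a small generic prime. The lattice of multiplicative relations among the Frobenius eigenvalues at a good prime belongs to a finite list depending only on $g$ \cite[Proposition 2.6]{Zyw2}. Let $\mathbf G$ be the identity component of the Zariski closure of $G_2$, and diagonalize a maximal torus $T$ of $\mathbf G$ over $\overline\Q_2$. Let $T'$ be the union of the proper subgroups of $T$ cut out by lattices in the list. The elements of $\mathbf G$ whose characteristic polynomial is not that of an element of $T'$ form a non-empty Zariski open set. A Frobenius element in this set is conjugate into $T\setminus T'$, so its eigenvalues generate a copy of the character group of $T$.

This Zariski open set meets $G_2$. So there are a finite quotient of $G_2$, and a conjugacy class in it, such that every good prime not above $2$ with Frobenius in that class is generic for $A_t$. Let $\kappa>0$ be small. By Section \ref{ss:cover} and Lemma \ref{sieve}(i), $A_t$ has a generic prime of norm at most $x^\kappa$ for all $t$ outside a set of proportion $O(x^{-d/2+2\kappa})$.

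The standard comparison of the Faltings height with a height on a moduli space gives $h(A_t)\ll\log x$. The Zariski closure of $G_{t,\ell}$ contains $S$. So Theorem \ref{effective} shows that $G_t(\ell)\cap P(\ell)$ has bounded index in $P(\ell)$ when $\ell\gg x^{\gamma_0\kappa}$. As $P(\ell)$ is generated by elements of order $\ell$, we get $G_t(\ell)\supset P(\ell)$ for these $\ell$, once $x$ is large.

For the remaining primes we use \cite[Theorem 8.1]{Zyw3}. Let $\mathbf H_\ell$ be the derived group of the identity component of the reduction of the Zariski closure of $G_\ell$. That theorem says that, for $\ell$ large in terms of $A$, the points $t$ for which $G_t(\ell)$ does not contain the commutator subgroup of $\mathbf H_\ell(\F_\ell)$ have proportion $O(\ell^{O(1)}x^{-d/2}\log x)$, uniformly in $\ell$. This commutator subgroup contains the perfect group $P(\ell)\subset S(\F_\ell)$. Summing over $\ell_0<\ell\ll x^{\gamma_0\kappa}$ gives $O(x^{-d/2+O(\kappa)})$, and we take $\kappa$ small.
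\end{proof}

\subsection{Proofs of the main results}

Fix $t_0\in U(K)$. Since $\rho_t$ and $\rho_{t_0}$ both come from sections,
\begin{equation}\label{sections}
 \rho_t(s)\rho_{t_0}(s)^{-1}\in G^\geo\qquad(s\in\Gal_K).
\end{equation}
Take $N$ as in Proposition \ref{bounded}, shrunk to lie in the commutator subgroup of $G^\geo$. Choose a finite quotient $\Delta$ of $G$ in which the image $F$ of $G^\geo$ is $G^\geo/N$, and let $\theta:\pi_1(U)\to\Delta$ be the resulting map. Then $F^*=G^*/N$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) By \eqref{sections}, $\rho_t$ maps $\Gal(\Kb/K(A_{t_0,\tors}))$ into $G^\geo$. By Theorem \ref{general} with $A_0=A_{t_0}$, the image of $G_t\cap G^\geo$ in $F$ contains $F^*$ outside a set of proportion $O((\log x)^{-\delta})$. Together with Proposition \ref{bounded} this gives $G_t\supset G^*$. If $\Pi_K=0$, then $G^*=G^\geo$, and so $G_t=G$.

(b) The image $z_t(s)$ in $\Pi_K$ of the element \eqref{sections} is a cocycle. Apply Proposition \ref{cm} to $\Pi_K$, with $K'$ the field cut out by $\theta_{t_0}$. Suppose $s\in\Gal_K$ acts on the torsion of $A_t\times A_0$ through the geometric monodromy group. Then $s$ acts trivially on the torsion of $A_0$, so $z_t(s)=0$ and $\theta_{t_0}(s)=1$. Hence $\theta_t(s)\in F^*$, and so $\rho_t(s)\in G^*$. The last assertion follows from (a), since $[G:G_t]=[G^\geo:G_t\cap G^\geo]$.
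\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Theorem \ref{main}(a) shows that (iii) implies (i), and (i) implies (ii). Suppose that (iii) fails, so that $\Z/2\Z$ is admissible. An elliptic scheme with $j$-invariant $t$ has geometric monodromy $\mathrm{SL}_2(\F_2)\cong S_3$ modulo $2$, so for this family $\Pi_K\ne0$. By Theorem \ref{main}(b), condition (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Outside a set of proportion $O(x^{-d/2+\epsilon})$, we have $G_t\supset N$ and $\theta_t$ is surjective. Suppose $\ell$ is exceptional for such a point $t$. The group $\{h\in G^\geo:h_\ell\in G_{t,\ell}\}$ is then a proper subgroup of $G^\geo$. It contains $N$ and is normalized by $G_t$. Its image $F'$ is therefore a proper subgroup of $F$, normal in $\Delta$.

Let $\Sigma$ be the finite set of rational primes above which $\theta_{t_0}$ ramifies or $A_{t_0}$ has bad reduction. Let $s$ lie in an inertia group at a prime outside $\Sigma\cup\{\ell\}$. Then $\rho_{t_0}(s)$ has trivial $\ell$-component and trivial image in $\Delta$. So the element \eqref{sections} has $\ell$-component in $G_{t,\ell}$ and image $\theta_t(s)$, whence $\theta_t(s)\in F'$. Thus $\theta_t\bmod F'$ is unramified outside $\Sigma\cup\{\ell\}$. Proposition \ref{oneprime}, applied to the finitely many quotients $\Delta/F'$, gives the bound $O(1/\log x)$.

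If the Zariski closure of $\Gamma$ is connected and simply connected, then $N$ projects onto $G^\geo_\ell=S(\Z_\ell)$ for all large $\ell$. None of these primes is exceptional when $G_t\supset N$. Each of the finitely many other primes is exceptional only on a thin set. This gives the bound $O(x^{-d/2+\epsilon})$.

For sharpness, let $\mathcal E$ be a non-isotrivial elliptic scheme over an open subset of $\PP^1_\Q$. Let $A$ be the product of $\mathcal E$ and its quadratic twist by $t^2+1$. For odd $\ell$, the group $G(\ell)$ has two distinct quadratic characters. One is the twisting character, which is non-trivial on the geometric monodromy. The other is the Legendre symbol of the determinant on $\mathcal E[\ell]$, which is trivial on it. Let $\ell\le x^2$ be a prime with $\ell\equiv1\pmod 4$, write $\ell=a^2+b^2$, and take $t=a/b$. On $G_t(\ell)$ both characters cut out $\Q(\sqrt\ell)$, so $G_t(\ell)\ne G(\ell)$. This gives $\gg x^2/\log x$ points of $B_\Q(x)$ with an exceptional prime.
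\end{proof}

\begin{proof}[Proof of Corollary \ref{base}]
Let $K$ be the ground field, and define $G$ and $G^\geo$ using $X$. After shrinking $X$, choose a finite \'etale map $X\to U$ with $U$ open in $\PP^r_K$. Put $A'=\Res_{X/U}A$ and fix $t_0\in U(K)$. The surjection $\Gal_K\to G/G^\geo$ factors through $\Gal(K_\infty/K)$, where $K_\infty=K(A'_{t_0,\tors})$.

The splitting field of $Y^3+Y-a$ defines a cover of an open subset of the $a$-line with $F=S_3$, so that $F^*\supset A_3$. By Theorem \ref{general}, there is $a\in K$ for which this cubic is irreducible over $K_\infty$. A root generates a field $K_1$ of degree at least $3$, which is not totally real because $Y^3+Y$ is increasing on $\mathbb R$. As $K_1$ is linearly disjoint from $K_\infty$, the group $\pi_1(X_{K_1})$ still maps onto $G$.

Apply Theorem \ref{main}(a) to $A'$ over $K_1$. For a Zariski dense set of $t\in U(K_1)$, the Galois image of $A'_t$ is the whole image $G'$ of $\pi_1(U_{K_1})$. The Tate module of $A'_t$ is the direct sum of those of the $A_y$, with $y$ running over the geometric points above $t$, and $G'$ permutes the summands. The stabilizer of the summand at $y$ is the image of $\pi_1(X_{K_1})$, and it is also the image of $\Gal_{K_1(y)}$. It acts on that summand through all of $G$. Hence so does $\Gal_{K(y)}$, and $[K(y):K]\le3\deg(X/U)$.
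\end{proof}

\appendix
\section{List of notation}

\noindent
\begin{tabular}{ll}
$B_K(x)$ & points of $U(K)$ of absolute height at most $x$\\
$G,\ G^\geo,\ G_t$ & arithmetic, geometric and specialized adelic images\\
$G_\ell,\ G(\ell)$ & the $\ell$-adic and mod $\ell$ images\\
$\Pi,\ \Pi_K$ & the abelianization of $G^\geo$ and its largest admissible quotient\\
$G^*$ & the kernel of $G^\geo\to\Pi_K$\\
$\Delta,\ F$ & the arithmetic and geometric groups of a finite cover of $U$\\
$D_i,\ I_i$ & the boundary divisors of $U$ and inertia groups along them
\end{tabular}

\begin{thebibliography}{99}

\bibitem{BFW} L. Bary-Soroker, A. Fehm and G. Wiese, Hilbertian fields and Galois representations, \emph{J. Reine Angew. Math.} 712 (2016), 123--139.

\bibitem{Beck} S. Beckmann, On extensions of number fields obtained by specializing branched coverings, \emph{J. Reine Angew. Math.} 419 (1991), 27--53.

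\bibitem{Cad} A. Cadoret, An open adelic image theorem for abelian schemes, \emph{Int. Math. Res. Not.} (2015), doi:10.1093/imrn/rnu259.

\bibitem{Del} P. Deligne, Th\'eorie de Hodge, II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{Duke} W. Duke, Elliptic curves with no exceptional primes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997), 813--818.

\bibitem{Hui} C. Y. Hui, Specialization of monodromy group and $\ell$-independence, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 5--7.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{Jon} N. Jones, Almost all elliptic curves are Serre curves, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1547--1570.

\bibitem{Kha} C. Khare, Compatible systems of mod $p$ Galois representations and Hecke characters, \emph{Math. Res. Lett.} 10 (2003), 71--83.

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao and Y. Xu, Surjectivity of Galois representations in rational families of abelian varieties, \emph{Algebra Number Theory} 13 (2019), 995--1038.

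\bibitem{Lang} S. Lang, Sur les s\'eries $L$ d'une vari\'et\'e alg\'ebrique, \emph{Bull. Soc. Math. France} 84 (1956), 385--407.

\bibitem{Nori} M. V. Nori, On subgroups of $\GL_n(\F_p)$, \emph{Invent. Math.} 88 (1987), 257--275.

\bibitem{Ser1} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem{Ser2} J.-P. Serre, Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques, \emph{Comment. Math. Helv.} 88 (2013), 541--554.

\bibitem{ST} J.-P. Serre and J. Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968), 492--517.

\bibitem{Vas} A. Vasiu, Surjectivity criteria for $p$-adic representations, I, \emph{Manuscripta Math.} 112 (2003), 325--355.

\bibitem{Wal} E. Wallace, Principally polarized abelian surfaces with surjective Galois representations on $l$-torsion, \emph{J. London Math. Soc.} (2) 90 (2014), 451--471.

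\bibitem{Wei} W. Wei, \emph{Moduli fields of CM-motives applied to Hilbert's 12th problem}, preprint, Bielefeld, 1994.

\bibitem{Zyw1} D. Zywina, Elliptic curves with maximal Galois action on their torsion points, \emph{Bull. London Math. Soc.} 42 (2010), 811--826.

\bibitem{Zyw2} D. Zywina, An effective open image theorem for abelian varieties, arXiv:1910.14171.

\bibitem{Zyw3} D. Zywina, Families of abelian varieties and large Galois images, \emph{Int. Math. Res. Not.} (2023); numbering as in arXiv:1910.14174.

\end{thebibliography}
\end{document}
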